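# Degrees of truth in flat algebras and the undecidability of definable principal congruences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\boldsymbol A$ be a finite algebra of finite type. The variety generated by $\boldsymbol A$ has definable principal congruences when a single first-order formula describes, in all its members, the congruence generated by a pair. We prove that no algorithm decides from $\boldsymbol A$ whether this is so. This answers the question left open by Moore when he proved the undecidability of the weaker property of having definable principal subcongruences. We work with the logic that preserves degrees of truth in a flat semilattice with strict operations. We compute the Leibniz congruences of its filters, deduce a description of principal congruences, and characterize their definability by a sequence of conditions on $\boldsymbol A$ alone. We then attach to each Turing machine an algebra, of a fixed type, that satisfies one of these conditions if and only if the machine halts. The problem turns out to be $\Sigma^0_1$-complete. A second construction shows that the interpolation property is $\Pi^0_1$-complete, both for the logics of finite matrices and for the logics preserving degrees of truth of finite semilattice-based algebras.

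## 1 Introduction and outline

This paper deals with a decision problem about finite algebras, all of which are assumed to be of finite type. A variety has *definable principal congruences* (DPC) when some first-order formula expresses, in each of its members, that $\langle c,d\rangle$ belongs to the congruence $\mathrm{Cg}(a,b)$ generated by $\langle a,b\rangle$. The notion goes back to Baldwin and Berman [4]. Much of its interest comes from McKenzie's theorem [12] that a variety with DPC and a finite residual bound is finitely based. The problem is whether one can tell, from the operation tables of a finite algebra $\boldsymbol A$, if the variety $\mathsf V(\boldsymbol A)$ it generates has DPC.

We show that one cannot (Corollary 4.3). The problem is $\Sigma^0_1$-complete, already for algebras of one fixed type that have a semilattice operation.

The difficulty is that DPC concerns the whole variety, including quotients that may look very different from $\boldsymbol A$. We state the identities that control them in the logic studied by Bou, Esteva, Font, Gil, Godo, Torrens and Verdú [5], which asks inferences to preserve every lower bound of the values of their premises. The resulting logic depends only on equations. Hence a rule checked in a generator holds for every filter of every algebra in the variety, and gives information about the Leibniz congruence of that filter. In this way Theorem 4.6 of [5] reduces protoalgebraicity to a sequence of equations about residuated lattices.

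A similar reduction holds for DPC in flat algebras with strict operations. Two rules of their logic determine the Leibniz congruence of every filter (Proposition 2.4). Applied to principal filters, this shows that principal congruences need only chains of bounded length (Theorem 3.1). So DPC amounts to a bound on the depth of translations, and this is a property of the logic (Theorem 3.2). We then arrange that such a bound exists exactly when a given machine halts.

The same simulation of machines settles a question about the logics themselves. We prove that it is undecidable whether a finite-valued logic has the interpolation property, whether it preserves degrees of truth or a single designated value (Corollary 5.2).

DPC has been studied in several particular classes: lattices in [12], groups and rings in [6], and finitely generated congruence distributive varieties in [11]. The closest result on the general problem is due to Moore [15]. He proved that it is undecidable whether $\mathsf V(\boldsymbol A)$ has *definable principal subcongruences* (DPSC), a weaker property introduced by Baker and Wang [3], and he remarked that his methods did not appear to reach DPC. His algebra expands the one used by McKenzie [13] for the residual bound problem, whose variety lacks even DPSC [16]. Other undecidable properties of $\mathsf V(\boldsymbol A)$ are being finitely based [14] and having finitely determined syntactic congruences [17]. As to interpolation, decision procedures are known for a class of lattice-based finite-valued logics [1], and for amalgamation in certain finitely generated congruence distributive varieties [8]. We know of no earlier undecidability result for interpolation in finite matrices.

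Several ingredients are borrowed. Flat algebras with strict operations are studied in [10, 18]. The coding of head positions by three markers, the coordinatewise simulation of a machine, and the use of an operation that only halting can activate are McKenzie's [13]. Products that advance along a shifted sequence go back to [2]. Letting a halting computation shorten all long derivations is analogous to the proof that boundedness of Datalog programs is undecidable [9]. Our algebra differs from those of [13, 15] in that all its operations are strict, and we make no attempt to bound its subdirectly irreducible algebras.

Section 2 introduces the logic and computes its Leibniz congruences. Section 3 describes principal congruences and characterizes DPC. Section 4 contains the undecidability of DPC, and Section 5 that of interpolation. The simulation lemma used in both is proved in Appendix A.

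## 2 Definitions, basic properties and Leibniz congruences

For universal algebra we follow [7]. An algebra is ***semilattice-based*** when one of its operations, $\wedge$, is a semilattice operation. Its order is denoted by $\leqslant$, and a ***filter*** is a non-empty increasing subset closed under $\wedge$. We use "term" and "formula" interchangeably, and write $\varphi\preccurlyeq\psi$ for the equation $\varphi\wedge\psi\approx\varphi$.

**Definition 2.1.** *Let $\boldsymbol A$ be a finite semilattice-based algebra. Its* ***logic preserving degrees of truth*** *is given by: $\Gamma\models^{\leqslant}_{\boldsymbol A}\psi$ when there are $\varphi_1,\dots,\varphi_n\in\Gamma$, with $n\geqslant1$, such that for every valuation $v$ in $\boldsymbol A$ and every $a\in A$,*

$$v(\varphi_i)\geqslant a\ \text{ for all } i\quad\text{implies}\quad v(\psi)\geqslant a .$$

This is Definition 2.1 of [5], without the clause for theorems, since our algebras have no maximum. The next fact is proved as in that paper.

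**Lemma 2.2.** *$\varphi_1,\dots,\varphi_n\models^{\leqslant}_{\boldsymbol A}\psi$ if and only if $\mathsf V(\boldsymbol A)\models\varphi_1\wedge\dots\wedge\varphi_n\preccurlyeq\psi$. Hence every filter of every $\boldsymbol B\in\mathsf V(\boldsymbol A)$ is closed under the rules of $\models^{\leqslant}_{\boldsymbol A}$.*

*Proof.* The common lower bounds of the $v(\varphi_i)$ are the lower bounds of their meet. So the rule holds exactly when the equation holds in $\boldsymbol A$, that is, in $\mathsf V(\boldsymbol A)$. ∎

A semilattice-based algebra is ***flat*** when it has an element $0$ such that $a\wedge b=0$ whenever $a\ne b$. In a flat algebra, $\varphi_1,\dots,\varphi_n\models^{\leqslant}_{\boldsymbol A}\psi$ means that

$$\text{whenever all the }\varphi_i\text{ take the same value }p\neq0,\text{ so does }\psi. \tag{1}$$

An operation is ***strict*** when its value is $0$ as soon as one of its arguments is $0$. A ***strict flat algebra*** is a finite flat algebra whose basic operations are all strict. In such an algebra, if a term has a non-zero value then so do all its subterms.

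***Contexts*** are defined inductively. The variable $x$ is a context of depth $0$. If $t$ is a context of depth $n$, then putting $t$ in one place of a basic operation, and distinct new variables in its other places, gives a context of depth $n+1$. Up to renaming there are finitely many contexts of each depth. A ***translation*** of depth $n$ of an algebra $\boldsymbol B$ is a map $u\mapsto t(u,\bar b)$, where $t(x,\bar z)$ is a context of depth $n$ and $\bar b$ is in $B$.

The ***Leibniz congruence*** $\boldsymbol\Omega F$ of a set $F\subseteq B$ is the largest congruence of which $F$ is a union of classes. Equivalently,

$$\langle a,b\rangle\in\boldsymbol\Omega F\iff\text{for every translation }\lambda,\ \ \lambda(a)\in F\text{ iff }\lambda(b)\in F. \tag{2}$$

**Lemma 2.3.** *Let $\boldsymbol A$ be a strict flat algebra and let $t(x,\bar z)$ and $s(x,\bar w)$ be contexts. Then*

$$t(x\wedge y,\bar z)\models^{\leqslant}_{\boldsymbol A}t(x,\bar z)\qquad\text{and}\qquad t(x\wedge y,\bar z),\ s(x,\bar w)\models^{\leqslant}_{\boldsymbol A}s(x\wedge y,\bar w).$$

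*Proof.* If $t(x\wedge y,\bar z)$ has a non-zero value, then so has $x\wedge y$. Thus $x$, $y$ and $x\wedge y$ have the same value, and (1) applies. ∎

For $F\subseteq B$, let $D(F)$ be the set of those $a\in B$ such that $\lambda(a)\in F$ for some translation $\lambda$.

**Proposition 2.4.** *Let $\boldsymbol A$ be a strict flat algebra and $F$ a filter of $\boldsymbol B\in\mathsf V(\boldsymbol A)$. Then $\langle a,b\rangle\in\boldsymbol\Omega F$ if and only if either $a\wedge b\in D(F)$ or neither $a$ nor $b$ is in $D(F)$.*

*Proof.* If neither $a$ nor $b$ is in $D(F)$, the right-hand side of (2) holds trivially. Suppose that $a\wedge b\in D(F)$ and $\lambda(a)\in F$. By Lemma 2.2, the second rule of Lemma 2.3 gives $\lambda(a\wedge b)\in F$, and then the first gives $\lambda(b)\in F$. By symmetry, $\langle a,b\rangle\in\boldsymbol\Omega F$.

Conversely, if $\langle a,b\rangle\in\boldsymbol\Omega F$, then $a$, $b$ and $a\wedge b$ are congruent. By (2), either all three are in $D(F)$ or none is. ∎

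## 3 Principal congruences and their definability

By Mal'cev's lemma [7, Section V.3], $\langle c,d\rangle\in\mathrm{Cg}(a,b)$ if and only if there are a chain $c=c_0,\dots,c_m=d$ and translations $\lambda_i$ with $\{c_{i-1},c_i\}=\{\lambda_i(a),\lambda_i(b)\}$ for $1\leqslant i\leqslant m$. For $n\geqslant1$, let $\pi_n(c,d,a,b)$ be the positive existential formula saying that there is such a chain with $m\leqslant n$ and all $\lambda_i$ of depth at most $n$. By compactness, a variety has DPC if and only if some $\pi_n$ defines its principal congruences.

A variety has DPSC when, for some $n$, whenever $a\ne b$ in one of its members there are $c\ne d$ such that $\pi_n(c,d,a,b)$ holds and $\pi_n(-,-,c,d)$ defines $\mathrm{Cg}(c,d)$. This agrees with the definition in [3, 15], since every congruence formula implies some $\pi_n$. Clearly DPC implies DPSC.

In our varieties the length of the chains is never an obstacle.

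**Theorem 3.1.** *Let $\boldsymbol A$ be a strict flat algebra, $\boldsymbol B\in\mathsf V(\boldsymbol A)$ and $a,b,c,d\in B$ with $c\ne d$. These conditions are equivalent:*

1. *$\langle c,d\rangle\in\mathrm{Cg}(a,b)$.*
2. *There are translations $\lambda,\lambda'$ and $u,u'\in\{a,b\}$ with $c=\lambda(u)$ and $d=\lambda'(u')$, and every such choice satisfies $\lambda(a\wedge b)=\lambda'(a\wedge b)$.*
3. *There are translations $\lambda,\lambda'$ and $u,u'\in\{a,b\}$ with $c=\lambda(u)$, $d=\lambda'(u')$ and $\lambda(a\wedge b)=\lambda'(a\wedge b)$.*

*Proof.* Write $\equiv$ for $\mathrm{Cg}(a,b)$, and note that $a\equiv a\wedge b\equiv b$.

(1⇒2) The first and last links of a chain from $c$ to $d$ provide one choice. For any choice,

$$\lambda(a\wedge b)\equiv c\equiv d\equiv\lambda'(a\wedge b).$$

Let $F$ be the filter of all elements having $\lambda(a\wedge b)$ as a lower bound. Then $a\wedge b\in D(F)$, so $\mathrm{Cg}(a,b)\subseteq\boldsymbol\Omega F$ by Proposition 2.4. Hence $\lambda'(a\wedge b)\in F$, that is, $\lambda(a\wedge b)\leqslant\lambda'(a\wedge b)$. The other inequality follows by symmetry.

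(2⇒3) is trivial.

(3⇒1) We have $c\equiv\lambda(a\wedge b)=\lambda'(a\wedge b)\equiv d$. ∎

The words "every such choice" in condition 2 allow us to replace the translations by any shorter ones that produce $c$ and $d$. This suggests the following *shortening conditions* on the logic, one for each $n<\omega$:

> $(\mathrm{Sh}_n)$ For every context $t(x,\bar z)$ there are a context $s(x,\bar y)$ of depth at most $n$ and terms $\bar u(x,\bar z)$ such that $t(x,\bar z)\models^{\leqslant}_{\boldsymbol A}s(x,\bar u(x,\bar z))$.

No bound is placed on the terms $\bar u$, and they may contain $x$.

**Theorem 3.2.** *For a strict flat algebra $\boldsymbol A$, these conditions are equivalent:*

1. *$\mathsf V(\boldsymbol A)$ has DPC.*
2. *$\boldsymbol A$ satisfies $(\mathrm{Sh}_n)$ for some $n$.*
3. *There is an $n$ such that, for every $\boldsymbol B\in\mathsf V(\boldsymbol A)$, every $a\in B$ and every translation $\lambda$, some translation $\lambda'$ of depth at most $n$ has $\lambda'(a)=\lambda(a)$.*

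*Proof.* (1⇒2) Suppose that $\pi_n$ defines principal congruences, and let $t(x,\bar z)$ be a context. In the algebra of $\mathsf V(\boldsymbol A)$ freely generated by $x,y,\bar z$, the elements $t(x,\bar z)$ and $t(x\wedge y,\bar z)$ are related by $\mathrm{Cg}(x,x\wedge y)$.

If they are equal, giving $y$ the value $0$ shows that $t$ is constantly $0$ in $\boldsymbol A$, so $t\models^{\leqslant}_{\boldsymbol A}x$. Otherwise the first link of a chain gives an identity $t(x,\bar z)\approx s(x,\bar u)$ or $t(x,\bar z)\approx s(x\wedge y,\bar u)$. Here $s$ is a context of depth at most $n$, and the $\bar u$ are terms in $x,y,\bar z$. Substituting $x$ for $y$ gives the required rule.

(2⇒3) By Lemma 2.2, the rule in $(\mathrm{Sh}_n)$ gives the identity $t\approx s(x,\bar u)\wedge t$ of $\mathsf V(\boldsymbol A)$. If $\lambda$ is $t(-,\bar b)$, let $\lambda'(e)=s(e,\bar u(a,\bar b))\wedge\lambda(a)$. This translation has depth at most $n+1$, and $\lambda'(a)=\lambda(a)$.

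(3⇒1) By Theorem 3.1, $\langle c,d\rangle\in\mathrm{Cg}(a,b)$ if and only if $c=d$ or condition 3 of that theorem holds with translations of depth at most $n$. This is a first-order statement. ∎

The following upper bound holds for all finite algebras.

**Proposition 3.3.** *Given a finite algebra $\boldsymbol A$ and $n\geqslant1$, one can decide whether $\pi_n$ defines the principal congruences of $\mathsf V(\boldsymbol A)$. Hence the finite algebras that generate a variety with DPC form a recursively enumerable set.*

*Proof.* The relation $\pi_n(-,-,a,b)$ is reflexive and symmetric, contains $\langle a,b\rangle$, and is included in $\mathrm{Cg}(a,b)$. So it equals $\mathrm{Cg}(a,b)$ exactly when it is transitive and preserved by translations of depth $1$.

These requirements are finitely many sentences $\forall\bar x\,(E(\bar x)\to\vartheta(\bar x))$, where $E$ is a finite conjunction of equations and $\vartheta$ is positive existential. Homomorphisms preserve $\vartheta$. Thus such a sentence holds in $\mathsf V(\boldsymbol A)$ if and only if $\vartheta$ holds of the generators in the algebra of $\mathsf V(\boldsymbol A)$ presented by $\bar x$ and $E$. That algebra is finite and can be computed from $\boldsymbol A$. ∎

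## 4 The algebra of a machine and the undecidability of DPC

Our Turing machines are deterministic. The tape is indexed by $\mathbb Z$ and has two symbols $\alpha,\beta$, of which $\beta$ is the blank. A machine $T$ has a set $Q$ of states, an initial state $q_0$, a halting state $q_h$, and a transition function

$$\delta:(Q\smallsetminus\{q_h\})\times\{\alpha,\beta\}\to Q\times\{\alpha,\beta\}\times\{-1,+1\}.$$

***The run*** of $T$ is its computation from the blank tape with the head at cell $1$. We assume that the run never visits a cell $i<1$, and that it either halts or visits every cell $i\geqslant1$. Any machine can be effectively replaced by one of this kind with the same halting behaviour: simulate it on a one-way tape, and push an end mark to the right after each simulated step. So halting is $\Sigma^0_1$-complete for these machines.

We use three disjoint kinds of elements.

- The ***markers*** $\mathsf L,\mathsf H,\mathsf R$ tell a cell that the head is to its left, here, or to its right.
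- The ***views*** are the triples $(q,\tau,\mu)$, where $q\in Q$, $\tau\in\{\alpha,\beta\}$ and $\mu$ is a marker. A view is *halting* when $q=q_h$.
- The ***tracers*** $\hat{\mathsf L},\hat{\mathsf H},\hat{\mathsf R}$ are copies of the markers.

The relation $\rhd$ on markers consists of

$$\mathsf L\rhd\mathsf L,\qquad\mathsf L\rhd\mathsf H,\qquad\mathsf H\rhd\mathsf R,\qquad\mathsf R\rhd\mathsf R,$$

and a ***walk*** is a sequence of markers $\mu_1\rhd\dots\rhd\mu_k$.

The algebra $\boldsymbol A_T$ consists of $0$, the markers, the views and the tracers. It has the flat meet and the following operations, which take the value $0$ in every case not listed.

- $\mathrm{start}(\mu)=(q_0,\beta,\mu)$ for each marker $\mu$.
- For $\sigma\in\{\alpha,\beta\}$ there is a binary operation $\mathrm{step}_\sigma$. Let $q\ne q_h$ and $\delta(q,\sigma)=(q',\sigma',\varepsilon)$. Suppose that $\mu\rhd\nu$ if $\varepsilon=+1$, and that $\nu\rhd\mu$ if $\varepsilon=-1$. Then

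$$\mathrm{step}_\sigma\big((q,\tau,\mu),\nu\big)=\begin{cases}(q',\sigma',\nu)&\text{if }\mu=\mathsf H\text{ and }\tau=\sigma,\\ (q',\tau,\nu)&\text{if }\mu\ne\mathsf H.\end{cases}$$

- $\hat\mu\cdot\nu=\hat\nu$ when $\mu\rhd\nu$. Products associate to the left.
- $a\restriction b=a$ when $b$ is a marker or a view.
- $g(w,a,b)=a$ when $w$ is a halting view and $b\ne0$.

Thus $\boldsymbol A_T$ is a strict flat algebra, computable from $T$, whose type does not depend on $T$. The last two operations provide shortcuts. The operation $\restriction$ leads in one step from a marker or a view to any element. The operation $g$ does the same from a tracer, provided that a halting view is available.

For $i,j\in\mathbb Z$, let $m_i(j)$ be $\mathsf L$, $\mathsf H$ or $\mathsf R$ according as $i<j$, $i=j$ or $i>j$. A walk is constantly $\mathsf L$, constantly $\mathsf R$, or of the form $\mathsf L\cdots\mathsf L\,\mathsf H\,\mathsf R\cdots\mathsf R$. Hence

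$$\text{the walks with }k\text{ terms are the sequences }\big(m_1(j),\dots,m_k(j)\big),\quad j\in\mathbb Z. \tag{3}$$

If a configuration $\kappa$ has state $q$, head at $i$, and symbol $\tau_j$ in cell $j$, put $[\kappa](j)=(q,\tau_j,m_i(j))$. For an interval $J\subseteq\mathbb Z$ we regard $m_i$ and $[\kappa]$ as elements of $A_T^J$. An element of a power is ***total*** when none of its coordinates is $0$.

**Lemma 4.1.** *Let $J$ be an interval of $\mathbb Z$, let $i,i'\in J$, and let $\kappa$ be a configuration with head at $i$.*

1. *$m_i(j)\rhd m_{i'}(j)$ for all $j\in J$ if and only if $i'=i+1$.*
2. *In $\boldsymbol A_T^J$, the element $\mathrm{step}_\sigma([\kappa],m_{i'})$ is total if and only if $\kappa$ scans $\sigma$ and has a successor $\kappa'$ with head at $i'$. In that case it equals $[\kappa']$.*
3. *Suppose that the run reaches $\kappa$ using only cells among $1,\dots,k$. Then there is a term $w_\kappa(x_1,\dots,x_k)$, built from $\mathrm{start}(x_1)$ by the step operations, such that $w_\kappa(m_1(j),\dots,m_k(j))=[\kappa](j)$ for all $j\in\mathbb Z$.*

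The proof is in Appendix A.

**Theorem 4.2.** *For every machine $T$, these conditions are equivalent:*

1. *$T$ halts.*
2. *$\mathsf V(\boldsymbol A_T)$ has DPC.*
3. *$\mathsf V(\boldsymbol A_T)$ has DPSC.*

*Proof.* (1⇒2) Suppose that the run halts using only the cells $1,\dots,k$. By Lemma 4.1.3 and (3), there is a term $w(x_1,\dots,x_k)$ whose value on every walk is a halting view. We verify $(\mathrm{Sh}_k)$, which suffices by Theorem 3.2.

Divide the argument places of the basic operations into four kinds.

- The *neutral* places are both places of $\wedge$, the first of $\restriction$ and the second of $g$. A non-zero result equals the argument in such a place.
- The *advancing* place is the first place of the product. A non-zero result is a tracer.
- The *machine* places are those of $\mathrm{start}$ and $\mathrm{step}_\sigma$, the second places of the product and of $\restriction$, and the first place of $g$. If the result is non-zero, the argument in such a place is a marker or a view.
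- The *guarded* place is the third place of $g$.

Let $t(x,\bar z)$ be a context, and consider the places crossed on the way from $x$ to the root. We check rules by (1). So let $v$ be a valuation with $v(t)\ne0$; then every subterm of $t$ has a non-zero value.

*Case 1: a guarded place is crossed.* Let $z$ be the variable in the first place of that occurrence of $g$. Then $v(z)$ is a halting view and $v(x)\ne0$. Hence $t\models^{\leqslant}_{\boldsymbol A_T}g(z,t,x)$.

*Case 2: no guarded place is crossed, but some machine place is.* The value entering the first machine place is a marker or a view. The earlier places are neutral or advancing. An advancing one would make this value a tracer, so they are all neutral. Thus $v(x)$ is a marker or a view, and $t\models^{\leqslant}_{\boldsymbol A_T}t\restriction x$.

*Case 3: only neutral and advancing places are crossed.* Let $z_1,\dots,z_m$ be the right factors of the products crossed, in order. Deleting the neutral steps does not change a non-zero value, so

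$$t\models^{\leqslant}_{\boldsymbol A_T}x\cdot z_1\cdots z_m .$$

If $m<k$, this is the required rule. If $m\geqslant k$, then $v(z_1),\dots,v(z_k)$ is a walk, and therefore

$$t\models^{\leqslant}_{\boldsymbol A_T}g\big(w(z_1,\dots,z_k),\,t,\,x\big).$$

In each case the conclusion is obtained by substituting terms for the parameters of a context of depth at most $k$. That context is $g(y_1,y_2,x)$, $y\restriction x$ or $x\cdot y_1\cdots y_m$.

(2⇒3) holds for every variety.

(3⇒1) Suppose that $T$ does not halt. Define $s_i\in A_T^{\mathbb Z}$ by letting $s_i(j)$ be the tracer corresponding to $m_i(j)$. Let $B\subseteq A_T^{\mathbb Z}$ consist of:

- all non-total elements;
- all $m_i$ and $s_i$;
- all $[\kappa]$ such that $\kappa$ is reachable from the blank tape, starting in state $q_0$ with the head at some cell.

These computations are translates of the run, so no such $\kappa$ is halting.

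The set $B$ is a subuniverse. By strictness, only total values at total arguments need checking. For $\wedge$, $\restriction$ and $g$, a total value is one of the arguments. The total values of $\mathrm{start}$ code initial configurations, and those of $\mathrm{step}_\sigma$ are covered by Lemma 4.1.2. By Lemma 4.1.1, the only total products are $s_i\cdot m_{i+1}=s_{i+1}$.

The set of non-total elements is closed under translations. Collapsing it to one element $0$ therefore gives a quotient $\boldsymbol B'\in\mathsf V(\boldsymbol A_T)$, which is flat. In $\boldsymbol B'$ the operation $g$ is constantly $0$, since $B$ has no total element made of halting views. Inspecting the other operations, we see that

$$\text{translations of depth }1\text{ fix }0\text{ and send }s_i\text{ into }\{0,s_i,s_{i+1}\}. \tag{4}$$

Take any $\langle c,d\rangle\in\mathrm{Cg}(s_0,0)$ with $c\ne d$. By (4), both $c$ and $d$ lie in $\{0,s_0,s_1,\dots\}$. Let $i$ be the largest index with $s_i\in\{c,d\}$. Meeting with $s_i$ gives $\langle s_i,0\rangle\in\mathrm{Cg}(c,d)$. Multiplying by $m_{i+1},m_{i+2},\dots$ then gives $\langle s_l,0\rangle\in\mathrm{Cg}(c,d)$ for every $l\geqslant i$.

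On the other hand, by (4), $\pi_n(s_l,0,c,d)$ implies $l\leqslant i+n$. So no $\pi_n$ defines any non-trivial principal congruence included in $\mathrm{Cg}(s_0,0)$, and DPSC fails. ∎

Together with Proposition 3.3, this gives our main result.

**Corollary 4.3.** *There is no algorithm that decides whether a finite algebra generates a variety with definable principal congruences. The problem is $\Sigma^0_1$-complete, even for strict flat algebras of a fixed finite type.* ∎

Two further facts follow.

1. The least $n$ such that $\pi_n$ defines the principal congruences of $\mathsf V(\boldsymbol A)$, when it exists, has no computable bound in terms of $|A|$, even for this fixed type. Otherwise Proposition 3.3 would decide DPC.
2. Every property of finitely generated varieties that is implied by DPC and implies DPSC is undecidable. Moore's theorem on the undecidability of DPSC is one end of this range.

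## 5 Interpolation for degrees of truth and for truth

A logic $\vdash$ has the ***interpolation property*** when, whenever $\Gamma\vdash\psi$, there is a set $\Delta$ of formulas, all of whose variables occur both in $\Gamma$ and in $\psi$, such that $\Gamma\vdash\chi$ for every $\chi\in\Delta$ and $\Delta\vdash\psi$. For $\models^{\leqslant}_{\boldsymbol A}$ this is Craig's property for inequalities: if $\varphi\preccurlyeq\psi$ is valid, then $\varphi\preccurlyeq\chi\preccurlyeq\psi$ is valid for some $\chi$ in the common variables.

The flat algebra $\boldsymbol C_T$ has the elements of $\boldsymbol A_T$ and three new ones: $\ast$, $o$ and $1$. It has the flat meet, a constant for $o$, and the following strict operations, again with value $0$ in every case not listed.

- $\mathrm{step}_\alpha$ and $\mathrm{step}_\beta$ are as before.
- $\mathrm{start}(\mu)=(q_0,\beta,\mu)$, now only for $\mu\in\{\mathsf L,\mathsf H\}$.
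- $\hat\mu\cdot\nu=\hat\nu$ when $\mu\rhd\nu$, and $o\cdot\nu=o$ for every marker $\nu$.
- $\mathrm{end}(a)=1$ when $a\in\{\hat{\mathsf H},\hat{\mathsf R},o\}$.
- $\mathrm{key}(a)=\hat{\mathsf L}$ when $a=\ast$ or $a$ is a view with marker $\mathsf H$ or $\mathsf R$.

It has one more operation, which is not strict:

$$\mathrm{sel}(\ast)=\hat{\mathsf L},\qquad\mathrm{sel}(a)=o\quad\text{for all }a\ne\ast .$$

The operations $\restriction$ and $g$ are omitted. Parts 1 and 2 of Lemma 4.1 hold for $\boldsymbol C_T$, and part 3 holds for $j\geqslant1$. We write $\vdash_T$ for the truth preserving logic of the matrix $\langle\boldsymbol C_T,\{1\}\rangle$.

Call a walk *complete* when it contains $\mathsf H$. The complete walks with $n$ terms are the sequences $(m_1(j),\dots,m_n(j))$ with $1\leqslant j\leqslant n$. For all elements $a_1,\dots,a_n$,

$$\mathrm{end}(\hat{\mathsf L}\cdot a_1\cdots a_n)=\begin{cases}1&\text{if }a_1,\dots,a_n\text{ is a complete walk,}\\0&\text{otherwise.}\end{cases} \tag{5}$$

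No operation other than $\wedge$ has $\ast$ or a marker in its range. So a term that takes such a value is a meet of one or more variables, each of which has that value.

**Theorem 5.1.** *For every machine $T$, these conditions are equivalent:*

1. *$T$ does not halt.*
2. *For every formula $\psi(\bar x,\bar z)$, the function $\psi^\forall(\bar a)=\bigwedge_{\bar b}\psi(\bar a,\bar b)$, where $\bar b$ ranges over all tuples in $C_T$, is a term function of $\boldsymbol C_T$.*
3. *The logic $\models^{\leqslant}_{\boldsymbol C_T}$ has the interpolation property.*
4. *The logic $\vdash_T$ has the interpolation property.*

*Proof.* (1⇒2) The run visits every cell $n\geqslant1$. Applying Lemma 4.1.3 to its first visit to cell $n$, we get a term $w_n(x_1,\dots,x_n)$ such that

$$\mathrm{key}(w_n)\text{ has the value }\hat{\mathsf L}\text{ on every complete walk with }n\text{ terms.} \tag{6}$$

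Let $U$ be the set of tuples $\bar a$ with $\psi^\forall(\bar a)\ne0$, that is, those for which $\psi(\bar a,-)$ is constant and non-zero. If $U$ is empty, the term $o\wedge\mathrm{end}(o)$ defines $\psi^\forall$. So assume that $U\ne\emptyset$.

Let $\mathrm{sel}(t_1),\dots,\mathrm{sel}(t_p)$ be the outermost occurrences of $\mathrm{sel}$ in $\psi$. All operations outside them are strict. No variable of $\bar z$ occurs outside them, since giving it the value $0$ would make $\psi$ vanish.

Call $t_i$ *private* when it is a meet of variables from $\bar z$. For fixed $\bar b$, the function $\bar a\mapsto\mathrm{sel}(t_i(\bar a,\bar b))$ is of one of three kinds:

- the constant $o$;
- the function given by $\mathrm{sel}$ applied to a meet of variables from $\bar x$;
- the constant $\hat{\mathsf L}$, which happens only when $t_i$ is private.

The first two kinds are term functions. So if no $t_i$ is private, every $\psi(-,\bar b)$ is a term function, and so is their meet.

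Suppose that some $t_i$ is private. Take $\bar a\in U$, and follow the branch from $\mathrm{sel}(t_i)$ to the root. When all of $\bar z$ have the value $0$, the branch starts with the value $o$ and never takes the value $0$. Hence it consists of meets and right multiplications, possibly followed by one $\mathrm{end}$ and further meets. Let $u_1,\dots,u_n$ be the right factors, in order.

When all of $\bar z$ have the value $\ast$, the branch starts with $\hat{\mathsf L}$. If $\mathrm{end}$ were absent, the root would have the value $o$ in the first evaluation and a tracer in the second, contrary to $\bar a\in U$. So $\mathrm{end}$ is present, and by (5) the values of $u_1,\dots,u_n$ in the second evaluation form a complete walk. In particular the $u_l$ are meets of variables. They lie outside every $\mathrm{sel}$, so their variables belong to $\bar x$.

The terms $u_l$ do not depend on $\bar a$. By (6), the term

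$$e(\bar x)=\mathrm{key}\big(w_n(u_1,\dots,u_n)\big)$$

has the value $\hat{\mathsf L}$ throughout $U$. Elsewhere its value is $\hat{\mathsf L}$ or $0$.

For each $\bar b$, form $\chi_{\bar b}(\bar x)$ from $\psi$ by replacing each outermost occurrence of $\mathrm{sel}$ by a term for the corresponding function, using $e$ for the constant $\hat{\mathsf L}$. By strictness, $\chi_{\bar b}(\bar a)\leqslant\psi(\bar a,\bar b)$ for all $\bar a$, with equality on $U$. Therefore $\bigwedge_{\bar b}\chi_{\bar b}$ agrees with $\psi^\forall$ on $U$, and both vanish outside $U$.

(2⇒3 and 2⇒4) Suppose that $\psi$ follows from $\Gamma$ in one of the two logics. Let $\bar x$ be the variables of $\psi$ that occur in $\Gamma$, let $\bar z$ be the others, and let $\chi(\bar x)$ define $\psi^\forall$. Both logics are determined by principal filters of $\boldsymbol C_T$, and changing the values of $\bar z$ does not affect $\Gamma$. So $\chi$ follows from $\Gamma$. Since $\chi\preccurlyeq\psi$ is valid, $\psi$ follows from $\chi$.

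(3⇒1 and 4⇒1) Suppose that $T$ halts, and choose $n$ larger than every cell visited by the run. Put

$$\varphi=\mathrm{end}\big(\mathrm{key}(y)\cdot x_1\cdots x_n\big),\qquad\psi=\mathrm{end}\big(\mathrm{sel}(z)\cdot x_1\cdots x_n\big).$$

If $\varphi$ is non-zero, then by (5) the values of the $x_i$ form a complete walk, and both formulas have the value $1$. So $\psi$ follows from $\varphi$ in both logics.

Let $J=\{1,\dots,n\}$. Let $v$ be the valuation $x_i\mapsto m_i$ in $\boldsymbol C_T^J$, and let $v_0$ be the valuation $x_i\mapsto\mathsf L$ in $\boldsymbol C_T$. We claim that if $\chi(x_1,\dots,x_n)$ is a formula and $v(\chi)$ is total, then one of the following holds:

- (a) $v(\chi)=m_i$ for some $i\in J$, and $v_0(\chi)=\mathsf L$.
- (b) $v(\chi)=[\kappa]$ for some configuration $\kappa$ of the run.
- (c) $v(\chi)$ is constantly $o$ or constantly $1$, and $v_0(\chi)$ is that same value.

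We argue by induction on $\chi$. Variables satisfy (a), and the constant satisfies (c). Since $C_T\smallsetminus\{\ast\}$ is a subuniverse, every formula $\mathrm{sel}(\chi')$ satisfies (c). The remaining operations are strict, so their arguments are total and the induction hypothesis applies to them.

- A total meet has equal arguments, and inherits their alternative.
- The element $\mathrm{start}(m_i)$ is total only for $i=1$, as coordinate $1$ shows. It then codes the initial configuration.
- The step operations are covered by Lemma 4.1.2.
- A total product must be $o\cdot m_i$, and a total value of $\mathrm{end}$ must be $\mathrm{end}(o)$. Both satisfy (c).
- The operation $\mathrm{key}$ has no total value. Its argument would have to be some $[\kappa]$, but $[\kappa](n)$ has marker $\mathsf L$ by the choice of $n$.

This proves the claim.

Now let $\chi(x_1,\dots,x_n)$ follow from $\varphi$ in either logic. Giving $y$ the value $\ast$, we see that $\chi$ is $1$ on every complete walk. Thus $v(\chi)$ is constantly $1$, and $v_0(\chi)=1$ by the claim. Extend $v_0$ by $z\mapsto\ast$. Then all such formulas $\chi$ have the value $1$, while $\psi$ has the value $0$ by (5). So there is no interpolating set in either logic. ∎

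**Corollary 5.2.** *It is undecidable whether the logic of a finite matrix has the interpolation property. The same holds for the logic preserving degrees of truth of a finite semilattice-based algebra. Both problems are $\Pi^0_1$-complete, even for a fixed finite type.*

*Proof.* Hardness follows from Theorem 5.1. For the upper bound, these logics are finitary, so only finite sets $\Gamma$ need be considered. Given $\Gamma$ and $\psi$, there are finitely many term functions in their common variables, and they can be computed. Hence the existence of an interpolating set is decidable for each instance. ∎

Corollary 5.2 concerns sentential consequence, not equational consequence. It does not settle whether the amalgamation property of a finitely generated variety is decidable.

## A Proof of the simulation lemma

*Proof of Lemma 4.1.*

1. If $i'=i+1$, then $\langle m_i(j),m_{i'}(j)\rangle$ is $\langle\mathsf R,\mathsf R\rangle$, $\langle\mathsf H,\mathsf R\rangle$, $\langle\mathsf L,\mathsf H\rangle$ or $\langle\mathsf L,\mathsf L\rangle$ according as $j<i$, $j=i$, $j=i+1$ or $j>i+1$. All four pairs are in $\rhd$. Conversely, coordinate $i$ forces $m_{i'}(i)=\mathsf R$, so $i'>i$. If $i'>i+1$, then $i+1\in J$, and that coordinate carries the pair $\langle\mathsf L,\mathsf R\rangle$, which is not in $\rhd$.

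2. Let $q$ be the state of $\kappa$. If $q=q_h$, the element is constantly $0$ and $\kappa$ has no successor. Otherwise let $\delta(q,\sigma)=(q',\sigma',\varepsilon)$. By part 1, the condition on markers holds at every coordinate if and only if $i'=i+\varepsilon$. The condition on the tape symbol concerns only coordinate $i$, where it says that $\kappa$ scans $\sigma$. When both conditions hold, the value at $j$ has state $q'$ and marker $m_{i'}(j)$. Its symbol is $\sigma'$ for $j=i$ and is unchanged for $j\ne i$. This is $[\kappa'](j)$.

3. We use induction on the number of steps leading to $\kappa$. For the initial configuration take $\mathrm{start}(x_1)$. If $\kappa$ scans $\sigma$ and its successor $\kappa'$ has its head at $i'\in\{1,\dots,k\}$, put $w_{\kappa'}=\mathrm{step}_\sigma(w_\kappa,x_{i'})$ and apply part 2 with $J=\mathbb Z$. ∎
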